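# Asymmetric Fourier-shaped optical lattices preserve motional squeezing for higher powers of the lattice depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Anharmonicity dephases the motional squeezed states of atoms in an optical lattice. Cheng, Leong, and Lan recently found numerically that a symmetric lattice with one added harmonic slows the initial loss of squeezing. We determine analytically how the squeezing lifetime grows with the lattice depth $V$, and show that asymmetric wells give a higher power of $V$. For a symmetric lattice of two standing waves, the best lifetime grows as $V^{1/2}$. Tuning the relative phase of the same two waves raises it to $V$, and no two-wave lattice has a higher exponent. With $K$ waves, the best symmetric lattice gives $V^{(K-1)/2}$. We construct periodic asymmetric lattices that give $V^{K-1}$ and, for $K\ge3$, lattices with tuned wave numbers that give $V^{(3K-5)/2}$. The optimal prefactor for a small loss of squeezing is obtained in closed form. The results are proved in the deep-lattice limit for single- and double-quench preparation. They concern the covariance matrix of the complete wave function, with tunneling included.

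## I. Introduction

The motion of atoms in an optical lattice can be squeezed by sudden changes of the lattice depth [1,2]. The prepared state occupies several vibrational levels. Since these are not equally spaced, their coherences drift out of phase and the squeezing is lost.

Cheng, Leong, and Lan [3] proposed to slow this process by Fourier synthesis [4]. They added a second or third harmonic that keeps the wells symmetric and optimized its amplitude numerically. In four cases the squeezing maxima initially decayed more slowly than in a sinusoidal lattice. Related work has tuned the leading anharmonicity of a tweezer by painting [5] and canceled quartic transitions with composite pulses [6]. Prescribed spectra can also be designed when the shape of the potential is unrestricted [7].

Here we ask how long squeezing can last when the static potential consists of only $K$ standing waves. Our approach is to equalize the level spacings without making the well parabolic. It is classical that an asymmetric well can have an energy-independent period, and the conditions for this to hold to finite order are known [8,9]. Odd terms of the potential are used for this purpose in planar Penning traps [10]. They also produce the Kerr-free point of Josephson circuits built from two cosine potentials [11], where higher Kerr terms remain [12]. Multibranch circuits allow further nonlinearities to be designed [13]. Classical isochronism alone does not, however, make the quantum spectrum equidistant [14].

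We first derive a sharp law for the squeezing lifetime in terms of the number $N$ of anharmonic orders that a lattice cancels. We then find how large $N$ can be made. Table I summarizes the results.

**Table I.** Lifetime in recoil units at large depth $V$. Regular lattices are defined in Sec. II C.

| Lattice | $N$ | Lifetime | Upper bound on $N$ |
|---|---|---|---|
| Sinusoidal | $0$ | $V^0$ | $0$ |
| Two waves, symmetric (class of Ref. [3]) | $1$ | $V^{1/2}$ | $1$ |
| Two waves, tuned phase | $2$ | $V$ | $2$ |
| $K$ waves, symmetric | $K-1$ | $V^{(K-1)/2}$ | $K-1$ |
| $K$ integer harmonics, tuned phases | $2K-2$ | $V^{K-1}$ | $2K-2$ if regular |
| $K\ge3$ waves, tuned phases and wave numbers | $3K-5$ | $V^{(3K-5)/2}$ | $3K-3$ if regular |

## II. Model and methods

### A. Lattice of $K$ standing waves

We use the recoil units of Ref. [3] and write

$$
H=-\partial_\xi^2+\frac V2\,U(2\xi),\qquad
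U(x)=\text{const}+\sum_{i=1}^K a_i\cos(k_ix+\phi_i),
\tag{1}
$$

with $k_i>0$. Let $v_i=U^{(i)}(0)$. We normalize $U$ so that $v_0=v_1=0$ and $v_2=1$. The depth $V$ is thus defined by the curvature of the well, and lattices of equal $V$ have the same harmonic frequency $\omega=2\sqrt V$. The sinusoidal lattice is $U=1-\cos x$. A lattice is *symmetric* if $U$ is even. Limits and compact sets of lattices refer to the parameters $a_i,k_i,\phi_i$.

With $h=4/\sqrt V$, $x=\sqrt h\,y$, and $p=-i\partial_y$, we have

$$
H=\omega\mathcal H,\qquad \mathcal H=\frac{p^2}{2}+\frac{U(\sqrt h\,y)}{h}.
\tag{2}
$$

We write $\theta=\omega t$ and $\nu=(p^2+y^2)/2$.

### B. Squeezing protocols and lifetime

The atom starts in the ground state of one well. Precisely, we take the Dirichlet ground state on any fixed interval around $0$ on which $U\ge x^2/8$, extended by zero. All later evolution takes place on the whole line.

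Fix a squeezing parameter $r>0$. The two protocols are those of Ref. [3], and both leave $U$ unchanged.

- In the single quench (SQ), the depth is lowered from $Ve^{4r}$ to $V$.
- In the double quench (DQ), it is lowered from $V$ to $Ve^{-2r}$ for a quarter period and then restored.

For a harmonic well, either protocol gives a squeezed vacuum $|r\rangle$ with minimum variance $e^{-2r}$ relative to the vacuum.

Let $\lambda_-(t)$ be the smaller eigenvalue of the covariance matrix of $(y,p)$, in units of the vacuum variance, with $t$ measured from the last quench. It is computed from the complete wave function, without spatial filtering. For a tolerance $\delta>0$, the squeezing lifetime is

$$
T_\delta=\inf\{t\ge0:\ \lambda_-(t)\ge e^{-2r}+\delta\sinh2r\}.
\tag{3}
$$

The squeezing therefore stays near its initial value at every time before $T_\delta$, and not only at its maxima. Reference [3] takes the hold time and vacuum variance from the level spacing rather than from $\omega$. This changes them by a factor $1+O(h)$ and affects none of our limits.

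### C. Period constants

Define $z=x\sqrt{2U/x^2}$, so that $U=z^2/2$. The classical period at energy $E$ in the potential $U$ is $\int_0^{2\pi}x'(\sqrt{2E}\sin s)\,ds$, where $x'=dx/dz$. By Lagrange inversion it equals

$$
2\pi\Big[1-\sum_{j\ge1}\frac{D_jE^j}{2^{j+1}j!\,(j+1)!}\Big],\qquad
D_j=-\frac{(2j+2)!}{2j+1}\,[x^{2j}]\Big(\frac{2U}{x^2}\Big)^{-j-1/2}.
\tag{4}
$$

Here $[x^{2j}]$ denotes a Taylor coefficient. The $D_j$ are the period constants [8].

Assign to $v_i$ the weight $i-2$. Then $D_j$ is a polynomial whose monomials all have weight $2j$. The binomial series gives $D_1=v_4-\frac53v_3^2$ and, for $j\ge2$,

$$
D_j=v_{2j+2}-\gamma_jv_3v_{2j+1}+(\text{terms in }v_3,\dots,v_{2j}),\qquad
\gamma_j=\frac{(j+1)(2j+3)}3 .
\tag{5}
$$

When the preceding constants vanish,

$$
\begin{aligned}
D_2&=v_6-7v_3v_5+\tfrac{140}9v_3^4,\\
D_3&=v_8-12v_3v_7-\tfrac{63}5v_5^2+\tfrac{1036}3v_3^3v_5-\tfrac{7420}9v_3^6 .
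\end{aligned}
\tag{6}
$$

These relations are known; see Eq. (34) of Ref. [9]. To check them, take the isochronous well $x=z+az^2+bz^4+cz^6$, for which $v_i=(i-1)!\,[z^{i-2}](1+az+bz^3+cz^5)^{-i}$, and eliminate $a,b,c$.

A lattice has *order* $N$ if $D_1=\dots=D_N=0$ and $D_{N+1}\neq0$. It is *regular* within a smooth family of lattices if the differential of $(D_1,\dots,D_N)$ on that family has rank $N$. Regularity means that these constants can be tuned independently.

Let $E=I+\sum_jB_jI^{j+1}$ be the energy as a function of the action. The period is $2\pi\,dI/dE$, so Eq. (4) gives

$$
B_j=\frac{D_j}{2^{j+1}[(j+1)!]^2}+(\text{nonlinear terms in }D_1,\dots,D_{j-1}).
\tag{7}
$$

### D. Single-well spectral analysis

We use the quantum Birkhoff normal form [15]. There is a formal unitary series $W=1+\sum_{i\ge1}h^{i/2}W_i$, with each $W_i$ a polynomial in $y$ and $p$, such that

$$
\mathcal HW=W\varepsilon(\nu),\qquad \varepsilon(\nu)=\nu+\sum_{j\ge1}h^jb_j(\nu).
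\tag{8}
$$

Each $b_j$ is a real polynomial of degree at most $j+1$, and its coefficient of $\nu^{j+1}$ is $B_j$. All coefficients are polynomials in the $v_i$. The series is obtained by removing, order by order, the terms that do not commute with $\nu$. The highest-degree part of each commutator is a Poisson bracket, which is why the classical $B_j$ appear.

Let $\varepsilon_l=\varepsilon(l+\frac12)$ and $\Delta_m=\varepsilon_{2m+2}-\varepsilon_{2m}$. Define

$$
\chi(\theta)=\sum_{m\ge0}w_me^{-i\theta\Delta_m},\qquad
w_m=\frac{(3/2)_m}{m!}\,\frac{\tanh^{2m}r}{\cosh^3r},
\tag{9}
$$

where $(\cdot)_m$ is the rising factorial. The weights sum to one.

**Lemma 1.** Fix $A>0$ and a compact set of lattices, and truncate $\varepsilon$ at a sufficiently high order. For both protocols, as $h\to0$,

$$
\lambda_-=e^{-2r}+\sinh2r\,\big(1-|\chi(\theta)|\big)+o(1),
\tag{10}
$$

uniformly over the set and over $0\le\theta\le h^{-A}$.

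The proof is given in the Appendix. It controls the contribution of all probability that leaves the initial well.

## III. Results

### A. Optimal lifetime

For a lattice of order $N$, define

$$
\Gamma=\frac{2\,|D_{N+1}|\sqrt{(2N+3)!}}{(N+1)!\,(N+2)!}\,(\sinh2r)^{N+1}.
\tag{11}
$$

**Theorem 1.** Let $U_*$ have order $N$, and use either protocol.

(a) For $\delta<\delta_0(r,N)$ and any depth-dependent lattices $U_V\to U_*$,

$$
\limsup_{V\to\infty}V^{-N/2}\,T_\delta\le\big(1+\kappa(\delta)\big)\frac{\sqrt{2\delta}}{\Gamma}.
$$

Here $\kappa$ depends only on $\delta,r,N$, and $\kappa\to0$ as $\delta\to0$.

(b) If $U_*$ is regular in a family, that family contains lattices $U_V=U_*+O(V^{-1/2})$ such that, for every $\delta>0$,

$$
\liminf_{V\to\infty}V^{-N/2}\,T_\delta\ge\frac{\sqrt{2\delta}}{\Gamma}.
$$

*Proof.* The monic orthogonal polynomials for the weights $w_m$ are the Meixner polynomials with parameters $\beta=3/2$ and $c=\tanh^2r$. At degree $d$ their squared norm is $d!\,(\beta)_d\,c^d(1-c)^{-2d}$ [16]. Let $\mathcal M$ be the one of degree $N+1$. It has mean zero and the smallest variance among monic polynomials of that degree, namely

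$$
q=(2N+3)!\,\Big(\frac{\sinh2r}{4}\Big)^{2N+2}.
$$

Put

$$
\ell=2^{N+2}(N+2)B_{N+1}(U_*)=\frac{D_{N+1}}{(N+1)!\,(N+2)!}.
$$

Then

$$
\theta\,h^{N+1}|\ell|\sqrt q=\Gamma\,V^{-N/2}\,t .
\tag{12}
$$

(a) Suppose that $T_\delta\ge t_*=\theta_*/\omega$ along a sequence of depths, where $t_*$ is a fixed multiple of $V^{N/2}$. By Lemma 1, for all $\theta\le\theta_*$,

$$
1-|\chi|^2=\sum_{m,m'}w_mw_{m'}\big[1-\cos\theta(\Delta_m-\Delta_{m'})\big]\le2\delta+o(1).
\tag{13}
$$

Fix $R\ge N+1$ and $0<\eta\le1$, and take $\delta$ small in terms of $r,R,\eta$. Every term of the sum is nonnegative. Continuity in $\theta$ then forces $\theta_*|\Delta_m-\Delta_{m'}|\le\eta$ for all $m,m'\le R$. Hence

$$
(1-\eta^2/12)\,\theta_*^2\,Q_R(\Delta)\le2\delta+o(1),\qquad
Q_R(f)=\tfrac12\sum_{m,m'\le R}w_mw_{m'}(f_m-f_{m'})^2 .
$$

In Eq. (8), the terms with $j\le N$ contribute to $\Delta_m$ a polynomial in $m$ of degree at most $N$. The term $j=N+1$ contributes one of degree $N+1$ with leading coefficient $h^{N+1}(\ell+o(1))$. The rest is $O(h^{N+2})$ for $m\le R$. Therefore

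$$
Q_R(\Delta)\ge h^{2N+2}\big(\ell^2q_R-o(1)\big),
$$

where $q_R>0$ is the minimum of $Q_R$ over monic polynomials of degree $N+1$.

The forms $Q_R$ increase to the variance, which is positive definite on the finite-dimensional space of polynomials of degree at most $N+1$ modulo constants. Thus $q_R\to q$. Taking $R$ large and $\eta$ small, and using Eq. (12), proves (a).

(b) Choose a polynomial $f(\nu)=B_{N+1}(U_*)\nu^{N+2}+\sum_{k=1}^Nf_k\nu^{k+1}$ such that

$$
f(2m+\tfrac52)-f(2m+\tfrac12)=\ell\,\mathcal M(m)+\text{const}.
$$

This is a triangular linear system for the $f_k$.

The coefficient of $\nu^{k+1}$ in $\sum_{j\le N+1}h^jb_j$ has the form $h^k\beta_k(U,h)$. Here $\beta_k$ is polynomial in $h$ and $\beta_k(U,0)=B_k(U)$. By regularity, Eq. (7), and the implicit function theorem, the equations

$$
\beta_k(U,h)=h^{N+1-k}f_k,\qquad k=1,\dots,N,
\tag{14}
$$

have a solution $U_V=U_*+O(h)$. This step also compensates the quantum corrections to the spectrum.

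For each $m$ we now have $\Delta_m=\Delta^{(0)}+h^{N+1}[\ell\mathcal M(m)+O(h)]$, with $\Delta^{(0)}$ independent of $m$. Set $s=\theta h^{N+1}$. Since the weights are summable, uniformly for bounded $s$,

$$
|\chi|\to\Big|\sum_mw_me^{-is\ell\mathcal M(m)}\Big|\ge1-\tfrac12s^2\ell^2q .
$$

Lemma 1 and Eq. (12) give (b). ∎

Suppose that every lattice in a compact set has order at most $N$. Passing to convergent subsequences in (a) shows that $T_\delta=O(V^{N/2})$ uniformly on the set, for small $\delta$. Thus a bound on the order limits the lifetime even if the lattice is reoptimized at every depth.

### B. Symmetric lattices

**Theorem 2.** A symmetric lattice of $K$ waves has order at most $K-1$. For any distinct wave numbers there is a regular one of order $K-1$, and it has $D_K=-\prod_ik_i^2$.

*Proof.* For even $U$, Eq. (4) shows that $D_1=\dots=D_{j-1}=0$ if and only if $v_4=\dots=v_{2j}=0$. In that case $D_j=v_{2j+2}$. Evaluate the identity $\prod_i(\partial_x^2+k_i^2)\,U''=0$ at $x=0$. If $v_4=\dots=v_{2K}=0$, it gives $v_{2K+2}=-\prod_ik_i^2\ne0$.

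For distinct $k_i$, the $K$ amplitudes determine $v_2,v_4,\dots,v_{2K}$ through an invertible Vandermonde system. These derivatives can therefore be prescribed freely, which gives existence and regularity. ∎

The lattices of Ref. [3] are proportional to $-[\cos^2\xi+\rho\cos^2n\xi]$. They are symmetric with $K=2$, so their optimal lifetime grows as $V^{1/2}$.

Equation (14) also gives their optimal amplitude. For $v_4=O(h)$, first-order perturbation theory yields

$$
\Delta_m=\text{const}+\tfrac12hv_4\,m-\tfrac1{12}h^2n^2\big(m^2+\tfrac32m\big)+O(h^3).
$$

Here $\mathcal M=m^2-(1+5\sinh^2r)\,m+\text{const}$, so Eq. (14) requires $v_4=\frac5{12}n^2h\cosh2r$ to leading order. Since $v_4=-(1+n^4\rho)/(1+n^2\rho)$,

$$
\rho=-\frac1{n^4}\Big[1+\frac{5(n^2-1)\cosh2r}{3\sqrt V}+O(V^{-1})\Big].
\tag{15}
$$

The optimum lies beyond the quartic zero $-1/n^4$, as observed in Ref. [3]. Replacing $\cosh2r$ by $1$ gives the amplitude that equalizes the two lowest even spacings. For $n=2$ and $V\approx367$, the curvature depth at the DQ working point of Ref. [3], this is $-0.079$. The numerical optimum reported there, which nearly equalizes those spacings, is $-0.0815$.

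### C. Two waves with a relative phase

**Theorem 3.** Every two-wave lattice has order at most $2$. For any $k_1\ne k_2$ there is one of order $2$. It is regular and unique up to reflection, and it is specified by

$$
v_3^2=\frac3{70}\Big(\sqrt{16e_1^2+35e_2}-4e_1\Big),\qquad v_4=\tfrac53v_3^2,
\tag{16}
$$

where $e_1=k_1^2+k_2^2$ and $e_2=k_1^2k_2^2$.

*Proof.* The derivatives obey $v_{i+4}=-e_1v_{i+2}-e_2v_i$ for $i\ge1$. For $k_1\neq k_2$, the values $v_3$ and $v_4$ are free and determine the lattice.

Put $u=v_3^2$. The condition $D_1=0$ gives $v_4=5u/3$. Then $v_5=-e_1v_3$ and $v_6=-\frac53e_1u-e_2$, so Eq. (6) becomes

$$
D_2=\tfrac{140}9u^2+\tfrac{16}3e_1u-e_2 .
$$

This has exactly one nonnegative root, which is positive and simple. That proves Eq. (16) and regularity.

At this root,

$$
v_6=-7e_1u-\tfrac{140}9u^2,\qquad v_7=(e_1^2-e_2)v_3,\qquad v_8=-e_1v_6-\tfrac53e_2u .
$$

Substitution in Eq. (6) gives

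$$
D_3=-u\Big[\tfrac{88}5e_1^2-\tfrac{31}3e_2+\tfrac{2968}9e_1u+\tfrac{7420}9u^2\Big].
\tag{17}
$$

Since $e_1^2\ge4e_2$, this is strictly negative for all wave numbers, including equal ones. ∎

For $k_1=1$ and $k_2=n$, the lattice is

$$
(n^2-1)U=\text{const}-(n^2+v_4)\cos x+v_3\sin x+\frac{1+v_4}{n^2}\cos nx-\frac{v_3}{n}\sin nx .
$$

After a translation it is proportional to $-[\cos^2\xi+\rho\cos^2(n\xi+\varphi)]$ plus a constant. The parameters are

$$
(\rho,\varphi)\approx(-0.0847,\ 0.184)\ \text{ for }n=2,\qquad
(\rho,\varphi)\approx(-0.021,\ 0.315)\ \text{ for }n=3 .
$$

At finite depth, Eq. (14) shifts these values by $O(V^{-1/2})$.

For $n=2$, Eq. (17) gives $D_3\approx-89.3$. The optimal lifetimes at large $V$ and small $\delta$ are then

$$
\frac{T_\delta}{\sqrt{2\delta}}\simeq
\begin{cases}
1/(\sqrt6\,\sinh2r)&\text{sinusoidal},\\[2pt]
\sqrt V/(7.30\,\sinh^22r)&\text{symmetric, two waves},\\[2pt]
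V/(88.0\,\sinh^32r)&\text{two waves, tuned phase}.
\end{cases}
\tag{18}
$$

The gain over the best symmetric two-wave lattice is therefore unbounded as $V$ grows.

### D. More than two waves

**Theorem 4.** Let $K\ge3$.

(a) There is a regular periodic lattice of order $2K-2$ made of $K$ integer harmonics, with only amplitudes and phases as tuning parameters.

(b) There is a regular $K$-wave lattice of order $3K-5$, with wave numbers included among the tuning parameters.

The construction adds $M=K-2$ weak waves of short period to the lattice of Theorem 3. We first reduce the cancellation conditions to a problem that is linear in their amplitudes, and then solve it.

#### 1. Reduction

Take distinct $\mu_1,\dots,\mu_M>0$ and a large number $L$. Set $k_i=L\sqrt{\mu_i}$ for the added waves, and let

$$
U=U_0+\sum_{i=1}^M\big(X_ik_i^{-8}\cos k_ix-Y_ik_i^{-7}\sin k_ix\big).
\tag{19}
$$

Here $U_0$ is a combination of $1,\cos x,\sin x,\cos2x,\sin2x$. It is fixed by requiring that $U$ be normalized and have prescribed values of $v_3$ and $v_4$. Let $D_j^0(v_3,v_4)$ be the period constants when the added waves are absent.

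**Lemma 2.** We have $D_j=D_j^0+O(L^{-2})$ for $j=1,2$. For $j\ge3$,

$$
(-L^2)^{3-j}D_j=g_j+\delta_{j3}D_3^0+O(L^{-2}),\qquad
g_j=\sum_{i=1}^M(X_i-\gamma_jv_3Y_i)\,\mu_i^{\,j-3}.
\tag{20}
$$

Each remainder is a polynomial in $L^{-2}$ whose coefficients are smooth in the parameters.

*Proof.* For every $j\ge0$, the added waves contribute $\sum_iX_i(-L^2\mu_i)^{j-3}$ to $v_{2j+2}$ and $\sum_iY_i(-L^2\mu_i)^{j-3}$ to $v_{2j+1}$. They therefore change the coefficients of $U_0$ by $O(L^{-4})$, and they change $v_5$ and $v_6$ by $O(L^{-2})$. With Eq. (5), this proves the cases $j\le3$.

Now let $j\ge4$. The first two terms of Eq. (5) give $(-L^2)^{j-3}g_j+O(1)$. In any other monomial, each factor has weight $w\le2j-2$. Such a factor is $O(1)$ if $w\le6$ and $O(L^{2\lceil w/2\rceil-6})$ otherwise.

A monomial with at most one factor of weight above $6$ is therefore $O(L^{2j-8})$. One with two or more such factors is $O(L^{2j-10})$, because the total weight is $2j$. Only even powers of $L$ occur, and the claim follows. ∎

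At $L^{-2}=0$, the equations $D_1=D_2=0$ are solved by Theorem 3, with $v_3\ne0$ and $D_3^0\ne0$. Their Jacobian in $(v_3,v_4)$ is invertible, and they do not involve the added waves.

It is thus enough to solve

$$
g_3=-D_3^0,\qquad g_4=\dots=g_N=0,\qquad g_{N+1}\ne0,
\tag{21}
$$

at a point where the differential of $(g_3,\dots,g_N)$ in the parameters of the added waves has full rank. The complete Jacobian is then block triangular. The implicit function theorem in $L^{-2}$ gives a regular lattice of order exactly $N$ for every sufficiently large $L$.

#### 2. Integer harmonics

Take $N=2M+2=2K-2$. Consider the $2M\times2M$ matrix with columns $(\mu_i^{\,j})_j$ and $(\gamma_j\mu_i^{\,j})_j$, where $j$ runs over $2M$ consecutive values starting at $j_0\ge3$.

Expand its determinant by pairs of columns. Assigning the rows $j_0+2i-2$ and $j_0+2i-1$ to $\mu_i$ produces a monomial that no other assignment produces. Its coefficient is

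$$
\pm\prod_i\big(\gamma_{j_0+2i-1}-\gamma_{j_0+2i-2}\big)\ne0 .
$$

The determinant is therefore a nonzero polynomial in the $\sqrt{\mu_i}$. We may choose positive integers $\sqrt{\mu_i}$ for which it is nonzero both for $j_0=3$ and for $j_0=4$.

The case $j_0=3$ solves the equations in (21) for $X_i,Y_i$, with full rank. If $g_{N+1}$ also vanished, the case $j_0=4$ would force all $X_i,Y_i$ to vanish, contradicting $g_3\neq0$. Taking $L$ to be an integer proves Theorem 4(a).

#### 3. Tuned wave numbers

Take $N=3M+1=3K-5$. There are now more equations than amplitudes, and the difficulty is to satisfy them with real wave numbers. Let

$$
P(z)=\prod_{i=1}^M(z-\mu_i),\qquad G(z)=z-1+\sum_{s=2}^{3M-1}\alpha_sz^s .
$$

We look for sequences $g_j$ of the form

$$
g_j=C\sum_{i=1}^M\operatorname*{Res}_{z=\mu_i}\frac{z^{j-4}\,G(z)}{P(z)^3}.
\tag{22}
$$

*Compatibility with Eq. (20).* Put $F_i=G/\prod_{l\ne i}(z-\mu_l)^3$. The $i$th residue is

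$$
\tfrac12\mu_i^{\,j-6}\big[(j-4)(j-5)F_i+2(j-4)\mu_iF_i'+\mu_i^2F_i''\big]_{z=\mu_i}.
$$

Since $\gamma_j=\frac23(j^2+\frac52j)+1$, this has the form $(X-\gamma_jv_3Y)\mu_i^{\,j-3}$ whenever $2\mu_iF_i'/F_i-9=\frac52$. The condition can be written as

$$
\frac{G'(\mu_i)}{G(\mu_i)}-\sum_{l\ne i}\frac3{\mu_i-\mu_l}=\frac{23}{4\mu_i},\qquad i=1,\dots,M .
\tag{23}
$$

When it holds, Eq. (22) defines real amplitudes $X_i,Y_i$ that depend smoothly on the parameters.

*Solution at $\alpha=0$.* For $G=z-1$, Eq. (23) is an electrostatic equilibrium problem, which we solve by the method of Stieltjes [17]. Use $P''(\mu_i)/P'(\mu_i)=\sum_{l\ne i}2/(\mu_i-\mu_l)$. For distinct $\mu_i\notin\{0,1\}$, the equations are then equivalent to

$$
(\mathcal LP)(\mu_i)=0,\qquad \mathcal L=z(z-1)\partial_z^2+\frac{19z-23}6\,\partial_z .
$$

The operator $\mathcal L$ is triangular on polynomials, with distinct eigenvalues $c_m=m(m+\frac{13}6)$. Its eigenfunction of degree $M$ is the Jacobi polynomial

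$$
P\propto{}_2F_1\!\big(-M,\,M+\tfrac{13}6;\,\tfrac{23}6;\,z\big)
\propto z^{-17/6}(1-z)^{5/3}\,\partial_z^M\big[z^{M+17/6}(1-z)^{M-5/3}\big].
\tag{24}
$$

We check that its zeros are admissible. For $M\ge2$, the function in brackets and its first $M-2$ derivatives vanish at $0$ and $1$. Its next derivative still vanishes at $0$. Rolle's theorem then gives $M-1$ zeros of $P$ in $(0,1)$, so all zeros are real. This is trivially true for $M=1$.

The coefficients of $P$ alternate in sign, so the zeros are positive. At $z=1$ the indicial exponents of $\mathcal L-c_M$ are $0$ and $5/3$, so $P(1)\ne0$. Away from $0$ and $1$, a nonzero solution of the differential equation has only simple zeros. The $\mu_i$ are therefore distinct, positive, and different from $1$.

*Continuation in $\alpha$.* A variation of the zeros corresponds to a polynomial $\dot P$ of degree below $M$. The linearization of Eq. (23) in the zeros sends $\dot P$ to nonzero multiples of the values $[(\mathcal L-c_M)\dot P](\mu_i)$. If these all vanish, the polynomial $(\mathcal L-c_M)\dot P$ vanishes identically, because its degree is below $M$. Since $c_m\ne c_M$ for $m<M$, this forces $\dot P=0$. Hence Eq. (23) has a smooth solution $\mu(\alpha)$ near $\alpha=0$.

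*Verification of Eq. (21).* For $j=3$, the sum in Eq. (22) is minus the residue at the origin, so $g_3=C/P(0)^3$. For $j\ge4$, it is the coefficient of $1/z$ in the expansion of the integrand at infinity. At $\alpha=0$, counting degrees gives

$$
g_4=\dots=g_{3M+1}=0,\qquad g_{3M+2}=C,
$$

for any $\mu_i$. Choosing $C=-D_3^0P(0)^3\neq0$ solves Eq. (21).

The same count shows that, at $\alpha=0$, the derivative $\partial g_j/\partial\alpha_s$ vanishes for $4\le j<3M+3-s$ and equals $C$ for $j=3M+3-s$. Varying $C$ changes only $g_3$ among $g_3,\dots,g_{3M+1}$. The Jacobian of these $3M-1$ quantities with respect to $(C,\alpha)$ is therefore invertible. This proves Theorem 4(b). ∎

For example, $K=4$ gives $P\propto775z^2-1450z+667$. The two added wave numbers are in a ratio that tends to about $1.138$ as $L\to\infty$. This lattice has order $7$, whereas no symmetric four-wave lattice exceeds order $3$.

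#### 4. Comparison with the number of parameters

At fixed wave numbers, a normalized $K$-wave lattice has $2K-2$ parameters. No regular lattice can have a higher order, so Theorem 4(a) attains this limit.

With free wave numbers there are $3K-2$ parameters. The rescaling $U(x)\to U(sx)/s^2$ multiplies $D_j$ by $s^{2j}$, so it does not change constants that already vanish. A regular lattice therefore has $N\le3K-3$. Theorem 4(b) comes within two orders of this bound for every $K\ge3$.

## IV. Discussion

### A. Physical picture

In a symmetric well, the level spacings can be equalized only by making the potential closer to a parabola. Theorem 2 shows that each added wave then removes one order, whatever its wavelength.

A cubic term makes two more parameters per wave useful. The sine component enters the period through the product $v_3v_{2j+1}$ in Eq. (5). Because $\gamma_j$ depends on $j$, its effect is independent of that of the cosine component. The wave number can then remove a third order.

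The asymmetry does deform the wave packet, through the operator $W=1+O(V^{-1/4})$ in Eq. (8). This deformation does not accumulate in time, whereas an error in the level spacings does. In a deep lattice it is therefore better to accept the deformation and equalize the spacings.

### B. Scope and limitations

Our results have four limitations.

First, they are asymptotic in $V$ at fixed $r$ and $K$. They do not certify a gain at a particular depth. Extrapolating Eq. (18) to the DQ working point of Ref. [3] gives a gain of only about $1.4$ from the phase, and higher-order corrections need not be small there.

Second, Theorem 4 requires a large $L$, which we have not estimated. The rate $\Gamma$ grows as $L^{2N-4}$, so the higher exponents may take effect only at very large depths.

Third, for $K\ge3$ our upper bounds on asymmetric lattices assume regularity. We have not excluded accidental cancellations of higher order, nor closed the gap between $3K-5$ and $3K-3$. The bounds for symmetric lattices and for two waves need no such assumption.

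Fourth, as in Ref. [3], the model contains one atom in one dimension with instantaneous quenches. It omits photon scattering, technical noise, and interactions.

### C. Experimental implementation

The lattice of Theorem 3 uses the same beams as Ref. [3], with a different relative spatial phase. For $n=2$ and equal trap frequency, the sum of the two wave amplitudes is about $8\%$ larger than in the symmetric lattice of order $1$. Equation (14) indicates the required stability. For a lifetime proportional to $V$, the constant $D_1$ must be held to $O(V^{-1})$ and $D_2$ to $O(V^{-1/2})$.

The lattices of Theorem 4(a) are periodic, so all wells are equivalent. Those of Theorem 4(b) are generally quasiperiodic and optimize one chosen well. Their wave numbers could be set by the angles of beam pairs, as in the single-wavelength scheme of Ref. [3].

## V. Conclusion

We have proved that a regular lattice of order $N$, suitably tuned, preserves quench-prepared squeezing for a time proportional to $V^{N/2}$. Equation (11) gives the optimal prefactor for small loss. The symmetric two-wave lattices considered previously are limited to $V^{1/2}$. A relative phase between the same two waves gives a lifetime linear in $V$, the best possible power for two waves. For $K$ waves, tuning the phases doubles the best symmetric exponent, and tuning the wave numbers as well triples it as $K$ becomes large.

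## Appendix: Proof of Lemma 1

Let $\|\phi\|_1=\|\phi\|+\|y\phi\|+\|p\phi\|$. The covariance matrix is continuous in this norm. Call a family of vectors *bounded* if $\|\nu^s\phi\|$ is bounded uniformly in $h$ for each $s$. Boundedness is preserved by polynomials in $y,p$, by fixed dilations, and by $e^{-i\theta\varepsilon(\nu)}$, uniformly in $\theta$.

Call a family of states *localized* if, for every $A'$, it is within $O(h^{A'})$ of a bounded family in $\|\cdot\|_1$. All estimates below are uniform on compact sets of lattices.

*Exact evolution.* Energy conservation and the boundedness of $U$ give

$$
\|pe^{-i\theta\mathcal H}\phi\|\le\|p\phi\|+Ch^{-1/2}\|\phi\|.
$$

Integrating the Heisenberg equation $\dot y=p$ then gives

$$
\|e^{-i\theta\mathcal H}\phi\|_1\le C(1+\theta)\,h^{-1/2}\|\phi\|_1 .
\tag{A1}
$$

*Approximate evolution.* Truncate $W$ and $\varepsilon$ after order $h^{J/2}$. All derivatives of $U$ are bounded on the line. The corresponding Taylor remainder of $U(\sqrt h\,y)/h$, and its $y$ derivative, are thus bounded by $Ch^{(J+1)/2}(1+|y|)^{J+3}$. By Eq. (8), on bounded families,

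$$
\|(\mathcal HW-W\varepsilon)\phi\|_1=O(h^{(J+1)/2}).
\tag{A2}
$$

Let $\psi(0)$ be localized. Applying the truncated series for $W^{-1}$ to a bounded approximation of $\psi(0)$ gives a bounded $\phi$ with $\|\psi(0)-W\phi\|_1=O(h^{(J+1)/2})$. Duhamel's formula, with Eqs. (A1) and (A2), yields

$$
\|\psi(\theta)-We^{-i\theta\varepsilon(\nu)}\phi\|_1\le C(1+\theta)^2h^{J/2}.
\tag{A3}
$$

*Initial state.* Let $\mathcal H_D$ be the Dirichlet operator of the initial well. Its potential is at least $y^2/8$. By the min–max principle, its second eigenvalue is at least $3/4$.

The vector $W|0\rangle$ is a polynomial times a Gaussian. Cutting it off smoothly inside the interval changes it by an exponentially small amount. By Eq. (A2), the result solves the eigenvalue equation up to $O(h^{(J+1)/2})$, with eigenvalue $\varepsilon_0\to\frac12$.

Let $\phi_\perp$ be its component orthogonal to the ground state. The spectral gap gives

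$$
\|\phi_\perp\|+\|\mathcal H_D\phi_\perp\|=O(h^{(J+1)/2}).
$$

The quadratic form of $\mathcal H_D$ controls $\|\cdot\|_1$, and $J$ is arbitrary. The ground state is therefore localized, and it converges to $|0\rangle$.

*Quenches.* A quench multiplies $h$ by a fixed factor and acts on the coordinate $y$ as a fixed dilation. It therefore preserves localization. During the DQ hold, $\theta$ is bounded. Equation (A3), for arbitrary $J$, shows that localization is again preserved and that the limiting evolution is $e^{-i\theta\nu}$. After either protocol, the state is thus localized and converges to $|r\rangle$, up to a phase.

*Storage.* Choose $J>4A$, so that the right side of Eq. (A3) tends to zero for $\theta\le h^{-A}$. We have $W=1+O(\sqrt h)$ on bounded families. Also $\phi\to|r\rangle$ in $\|\cdot\|_1$, a norm equivalent to $\|\nu^{1/2}\cdot\|$, which $e^{-i\theta\varepsilon(\nu)}$ preserves. Hence

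$$
\|\psi(\theta)-e^{-i\theta\varepsilon(\nu)}|r\rangle\|_1\to0
$$

uniformly for $\theta\le h^{-A}$.

The comparison state is even and has level populations

$$
P_{2m}=\frac{(1/2)_m}{m!}\,\frac{\tanh^{2m}r}{\cosh r}.
$$

With $\hat a=(y+ip)/\sqrt2$, it satisfies $\langle\hat a\rangle=0$ and $\langle\hat a^\dagger\hat a\rangle=\sinh^2r$. The identity

$$
\sqrt{(2m+1)(2m+2)P_{2m}P_{2m+2}}=w_m\sinh r\cosh r
$$

gives $2|\langle\hat a^2\rangle|=|\chi(\theta)|\sinh2r$. Its minimum variance is

$$
1+2\langle\hat a^\dagger\hat a\rangle-2|\langle\hat a^2\rangle|=\cosh2r-|\chi(\theta)|\sinh2r,
$$

which proves Eq. (10). ∎
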